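\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\ol}{\overline}

\title[Multiplicity and torsion]{Multiplicity and torsion in the tensor product of an ideal with its dual}
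\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a one-dimensional Cohen--Macaulay local ring with canonical module $\omega$, and let $I$ be a faithful ideal. Goto, Takahashi, Taniguchi and Truong asked when the torsion-freeness of $I\otimes_R\Hom_R(I,\omega)$ forces $I\cong R$ or $I\cong\omega$. They proved that it does in multiplicity at most $6$ and that it need not in multiplicity $9$. We settle the remaining multiplicities $7$ and $8$ affirmatively. More precisely, for $r,s\geq 2$, a torsion-free product whose factors are minimally generated by $r$ and $s$ elements exists in multiplicity $e$ if and only if $e\geq (r+1)(s+1)$. We also prove the Huneke--Wiegand conjecture for ideals in one-dimensional Gorenstein rings of multiplicity at most $15$. The previous bound was $8$, and a counterexample is known in multiplicity $24$.
\end{abstract}
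\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a one-dimensional Cohen--Macaulay local ring with multiplicity $e(R)$. Tensor products of nonfree $R$-modules usually have torsion, but it is hard to say exactly when they do. Huneke and Wiegand \cite{HW} conjectured that if $R$ is a Gorenstein domain, then $M\otimes_RM^*$ has torsion for every finitely generated nonfree torsion-free module $M$. Here $M^*=\Hom_R(M,R)$. Much of the work on this conjecture concerns the case in which $M$ is an ideal.

Suppose that $R$ has a canonical module $\omega$, and write $M^\vee=\Hom_R(M,\omega)$. The canonical dual is compatible with finite birational extensions of $R$. This led Goto, Takahashi, Taniguchi and Truong to the following version of the problem, which is the ideal case of the Huneke--Wiegand conjecture when $R$ is a Gorenstein domain.

\begin{conjecturex}[{\cite[Conjecture 1.3]{GTTT}}]\label{conj}
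Let $I$ be a faithful ideal of $R$. If $I\otimes_RI^\vee$ is torsion-free, then $I\cong R$ or $I\cong\omega$.
\end{conjecturex}

They proposed this as a working hypothesis, the problem being to find its range of validity. They proved it for $e(R)\leq 6$, and for monomial ideals in numerical semigroup rings with $e(R)=7$. They also gave a counterexample with $e(R)=9$. Multiplicities $7$ and $8$ were left open, the latter even for monomial ideals. Whether Conjecture~\ref{conj} holds for domains of minimal multiplicity was later asked in \cite[Question 4.1]{CGTT}. More is known under the stronger hypothesis that $I$ is semidualizing: nontrivial semidualizing modules do not exist in multiplicity at most $8$ \cite[Proposition 4.5]{NSTV}, and they do exist in every larger multiplicity \cite{CGK}.

For Gorenstein rings, Huneke, Iyengar and Wiegand \cite{HIW} proved Conjecture~\ref{conj} when $e(R)\leq 8$, and when $R$ is a complete intersection with $e(R)\leq 10$. Further cases appear in \cite{Herzinger} and \cite{GL}. Monomial ideals in Gorenstein numerical semigroup rings of multiplicity $9$ were treated recently in \cite{GJO}. In 2026 the Huneke--Wiegand conjecture was disproved by Pham \cite{Pham} and by Christensen, Gerko and Iyengar \cite{CGI}. Their counterexamples are two-generated ideals in Gorenstein domains of multiplicity $56$ and $24$, respectively.

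Our first result determines the multiplicities in which Conjecture~\ref{conj} holds, together with the numbers of generators that a counterexample can have (see Theorems~\ref{bound} and~\ref{examples}). We write $\mu(-)$ for the minimal number of generators.

\begin{theoremx}\label{first main}
Let $r,s\geq 2$ and $e\geq 1$ be integers. The following are equivalent.
\begin{enumerate}
\item There exist a one-dimensional Cohen--Macaulay local ring $R$ of multiplicity $e$ with a canonical module, and a faithful ideal $I$, such that $\mu(I)=r$, $\mu(I^\vee)=s$ and $I\otimes_RI^\vee$ is torsion-free.
\item $e\geq (r+1)(s+1)$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds for all rings of multiplicity $e$ if and only if $e\leq 8$.
\end{theoremx}

The closest earlier inequality is $e>(r+1)s$, proved in \cite[Theorem 1.4]{GTTT} when the evaluation map $I\otimes_RI^\vee\to\omega$ is bijective. As in that paper, we reduce modulo a parameter. The additional step is to count socle elements that are relations on $I$ and on $I^\vee$ simultaneously. The theorem also gives a positive answer to the question on minimal multiplicity (Corollary~\ref{minimal}).

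For two-generated ideals in Gorenstein rings we combine this count with an estimate for the length of a symmetric square. This yields our second result (see Theorem~\ref{two generated} and Corollary~\ref{fifteen}).

\begin{theoremx}\label{second main}
Let $R$ be a one-dimensional Gorenstein local ring, and let $I$ be a faithful ideal such that $I\otimes_RI^*$ is torsion-free.
\begin{enumerate}
\item If $e(R)\leq 15$, then $I$ is principal.
\item If $\mu(I)=2$ and $s=\mu(I^*)$, then $e(R)\geq 3s+6$. Equality is possible only when $s=6$.
\end{enumerate}
\end{theoremx}

Neither theorem assumes that $R$ is reduced or contains a field. The example of \cite{CGI} attains equality in Theorem~\ref{second main}(2). Thus the least multiplicity of a Gorenstein counterexample to Conjecture~\ref{conj} lies between $16$ and $24$. We have not determined its exact value. It is $24$ if one considers only two-generated ideals and rings whose Artinian reduction has socle degree at most three (Corollary~\ref{cubic}).

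\section{Setting and Preliminaries}\label{setting}

Throughout, $(R,\m,k)$ is a one-dimensional Cohen--Macaulay local ring with canonical module $\omega$, total ring of fractions $Q$ and multiplicity $e=e(R)$. Modules are finitely generated, and $\lambda(-)$ denotes length. Lengths, socles and numbers of generators are taken over $R$, even for modules over a larger ring. A nonzero module is torsion-free exactly when it is maximal Cohen--Macaulay.

A \emph{fractional ideal} is a finitely generated submodule of $Q$ that contains a unit of $Q$. Every faithful ideal is a fractional ideal, and every fractional ideal is isomorphic to a faithful ideal. Colons of fractional ideals are taken in $Q$. We write $L^2$ for the product $L\cdot L$ and $L^{\oplus 2}$ for the direct sum.

If $I$ is a fractional ideal, then $I\cong I^{\vee\vee}$, so $I^\vee$ is faithful. Hence $\mu(I)=1$ if and only if $I\cong R$, and $\mu(I^\vee)=1$ if and only if $I\cong\omega$.

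\subsection{Reduction modulo a parameter}
The faithfully flat extension $R\to R[X]_{\m R[X]}$ preserves multiplicity, embedding dimension, numbers of generators, canonical duals, torsion-freeness and the Gorenstein property. In proving lower bounds for $e$, we may therefore assume that $k$ is infinite. We can then fix a nonzerodivisor $x\in\m$ with $\lambda(R/xR)=e$. Put
\[
\ol N=N/xN,\qquad A=\ol R,\qquad E=\ol\omega .
\]
The module $E$ is the injective hull of $k$ over $A$. We denote the Matlis dual of an $A$-module $M$ by $M'=\Hom_A(M,E)$.

We use the following standard facts; see \cite[Sections 3.3, 4.6 and 4.7]{BH}. Reduction modulo $x$ preserves short exact sequences of torsion-free modules. If $N$ is torsion-free, there is a natural isomorphism $\ol{N^\vee}\cong(\ol N)'$, and therefore
\begin{equation}\label{socle}
\lambda(\soc\ol N)=\mu(N^\vee).
\end{equation}
For such $N$, the length of $\ol N$ depends only on the lengths of $N$ at the minimal primes of $R$. In particular,
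\begin{equation}\label{length}
\lambda(\ol N)=e\quad\text{if $N$ is torsion-free and $Q\otimes_RN$ is isomorphic to $Q$ or $Q\otimes_R\omega$.}
\end{equation}

\subsection{The ring $I:I$}
Versions of the next lemma are used in \cite[Section 3]{GTTT} and in \cite{CGI}.

\begin{lemma}\label{endomorphisms}
Let $I$ be a fractional ideal such that $I\otimes_RI^\vee$ is torsion-free, and let $B=I:I$. Then the natural ring homomorphism $\ol B\to\End_A(\ol I)$ is bijective. In particular, $\End_A(\ol I)$ is commutative and has length $e$.
\end{lemma}

\begin{proof}
If $b\in B$ and $bI\subseteq xI$, then $b/x\in B$. So the map is injective. Its source has length $e$ by \eqref{length}. Its target is the Matlis dual of
\[
\ol I\otimes_A(\ol I)'\cong\ol{I\otimes_RI^\vee},
\]
which also has length $e$ by \eqref{length}.
\end{proof}

\subsection{Two-generated ideals}
Let $I=Ru_1+Ru_2$ be a fractional ideal. The elements $u_1,u_2$ generate the unit ideal of $Q$, so their relations over $Q$ are freely generated by $(u_2,-u_1)$. For every fractional ideal $L$, this gives an exact sequence
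\begin{equation}\label{koszul}
0\longrightarrow L:I\xrightarrow{\ z\mapsto(u_2z,\,-u_1z)\ }L^{\oplus 2}\xrightarrow{\ (a,b)\mapsto au_1+bu_2\ }IL\longrightarrow 0 .
\end{equation}
The following consequence is well known; compare \cite{GL} and \cite{HIW}.

\begin{lemma}\label{square}
Let $R$ be Gorenstein, let $I=Ru_1+Ru_2$ be a fractional ideal, and put $J=R:I$. If $I\otimes_RJ$ is torsion-free, then $J^2=J:I=R:I^2$.
\end{lemma}

\begin{proof}
Take $L=R$ in \eqref{koszul} and tensor with $J$. The kernel of $J^{\oplus 2}\to I\otimes_RJ$ is then seen to be $\{(u_2z,-u_1z)\mid z\in J^2\}$. Since $I\otimes_RJ$ is torsion-free, multiplication identifies it with $IJ$. Comparing with \eqref{koszul} for $L=J$ gives $J^2=J:I$. Finally, $J:I=(R:I):I=R:I^2$.
\end{proof}

We also need the following result, which goes back to \cite{Herzinger}.

\begin{proposition}[{\cite[Proposition 3.1]{HIW}}]\label{two two}
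If $I$ is a fractional ideal with $\mu(I)=\mu(I^*)=2$, then $I\otimes_RI^*$ has nonzero torsion.
\end{proposition}

\section{Socle relations and the multiplicity bound}

In this section we prove that (1) implies (2) in Theorem~\ref{first main}. The argument takes place over the Artinian ring $A$.

Let $M$ be a nonzero $A$-module such that $\Lambda=\End_A(M)$ is commutative. Choose minimal generators $u_1,\dots,u_r$ of $M$ and $f_1,\dots,f_s$ of $M'$. Thus $\lambda(\soc M)=s$ and $\lambda(\soc M')=r$. Write $\Lambda^{r\times s}$ for the module of $r\times s$ matrices over $\Lambda$, and consider the $A$-linear maps
\begin{equation}\label{complex}
\Lambda^{r\times s}\xrightarrow{\ \delta\ }M^{\oplus s}\oplus(M')^{\oplus r}\xrightarrow{\ \varepsilon\ }M\otimes_AM'\longrightarrow 0
\end{equation}
defined by
\begin{align*}
\delta(X)&=\Bigl(\bigl(\textstyle\sum_iX_{ij}(u_i)\bigr)_j,\ \bigl(\textstyle\sum_jf_j\circ X_{ij}\bigr)_i\Bigr),\\
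\varepsilon\bigl((m_j)_j,(g_i)_i\bigr)&=\sum_jm_j\otimes f_j-\sum_iu_i\otimes g_i .
\end{align*}
A matrix lies in $\ker\delta$ when its columns are relations on the $u_i$ and its rows are relations on the $f_j$.

\begin{proposition}\label{relations}
The sequence \eqref{complex} is exact, and
\begin{equation}\label{socle relations}
\lambda(\soc\ker\delta)\geq(r^2-1)(s^2-1).
\end{equation}
Consequently,
\begin{equation}\label{artinian}
(rs+1)\lambda(\Lambda)-(r+s)\lambda(M)\geq(r^2-1)(s^2-1).
\end{equation}
\end{proposition}

For a local maximal commutative algebra of matrices whose radical has cube zero, \eqref{artinian} is a bound of Laffey \cite{Laffey}; see also \cite[Proposition 5]{NK}. We need it without any restriction on the radical.

\begin{proof}
The pairing $(M\otimes_AM')\times\Lambda\to E$ given by $(m\otimes f,\phi)\mapsto f(\phi(m))$ is perfect. Let $\psi\in\Lambda$. Since $\psi$ commutes with every $\phi\in\Lambda$, the pairing shows that
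\[
\psi(m)\otimes f=m\otimes(f\circ\psi)\qquad\text{for all } m\in M,\ f\in M'.
\]
Hence $\varepsilon\delta=0$. The map $\varepsilon$ is surjective because the $f_j$ generate $M'$.

Now let $((m_j),(g_i))\in\ker\varepsilon$. After subtracting the image under $\delta$ of a matrix of homotheties, we may assume that all $g_i$ are zero. Then $\sum_jm_j\otimes f_j=0$. Let $N\subseteq A^{\oplus s}$ be the module of relations on the $f_j$. By right exactness, $(m_j)_j$ lies in the image of $M\otimes_AN\to M^{\oplus s}$. So there is a matrix $X$ over $A$, with all rows in $N$, such that $m_j=\sum_iX_{ij}u_i$ for every $j$. Our element equals $\delta(X)$. This proves exactness. Since $\lambda(M\otimes_AM')=\lambda(\Lambda)$ and $\lambda(M')=\lambda(M)$, we obtain
\begin{equation}\label{kernel length}
\lambda(\ker\delta)=(rs+1)\lambda(\Lambda)-(r+s)\lambda(M).
\end{equation}

Next we restrict $\delta$ to socles. We have $\soc\Lambda=\Hom_k(M/\m M,\soc M)$, so the socle of $\Lambda^{r\times s}$ has length $r^2s^2$. The socle of the middle term of \eqref{complex} has length $s^2+r^2$. The map $\varepsilon$ is not zero on this socle. Indeed, given $0\neq m\in\soc M$, there is an index $j$ with $f_j(m)\neq0$, and then $m\otimes f_j\neq0$. As $\varepsilon\delta=0$, the image of $\soc\Lambda^{r\times s}$ under $\delta$ has length at most $r^2+s^2-1$. Therefore
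\[
\lambda(\soc\ker\delta)\geq r^2s^2-(r^2+s^2-1)=(r^2-1)(s^2-1).
\]
This is \eqref{socle relations}. Together with \eqref{kernel length}, it gives \eqref{artinian}.
\end{proof}

\begin{theorem}\label{bound}
Let $I$ be a fractional ideal such that $I\otimes_RI^\vee$ is torsion-free. Put $r=\mu(I)$ and $s=\mu(I^\vee)$. If $I$ is isomorphic to neither $R$ nor $\omega$, then
\[
e\geq(r+1)(s+1)\geq 9 .
\]
In particular, Conjecture~\ref{conj} holds when $e\leq 8$.
\end{theorem}

\begin{proof}
By hypothesis, $r,s\geq 2$. Let $M=\ol I$, so that $M'\cong\ol{I^\vee}$. These modules are minimally generated by $r$ and $s$ elements. By Lemma~\ref{endomorphisms} and \eqref{length}, the ring $\Lambda=\End_A(M)$ is commutative and $\lambda(\Lambda)=\lambda(M)=e$. Now \eqref{artinian} reads
\[
(r-1)(s-1)\,e\geq(r^2-1)(s^2-1).
\]
Dividing by $(r-1)(s-1)$ completes the proof.
\end{proof}

The next corollary answers \cite[Question 4.1]{CGTT}.

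\begin{corollary}\label{minimal}
Conjecture~\ref{conj} holds if $R$ has minimal multiplicity, that is, if $\mu(\m)=e$.
\end{corollary}

\begin{proof}
By \eqref{length}, $\lambda(\m/x\m)=e=\lambda(\m/\m^2)$. Hence $\m^2=x\m$, and so $\m\ol I\subseteq\soc\ol I$ for every fractional ideal $I$. With $r=\mu(I)$ and $s=\mu(I^\vee)$, equation \eqref{socle} gives $e\leq r+s<(r+1)(s+1)$. Now apply Theorem~\ref{bound}.
\end{proof}

\section{Symmetric squares and torsion over Gorenstein rings}

In this section $R$ is Gorenstein. We take $\omega=R$ and identify $L^\vee$ with $R:L$ for a fractional ideal $L$. Thus $R:(R:L)=L$, and the modules $\ol L$ and $\ol{R:L}$ are Matlis dual to each other. We begin with an elementary estimate.

\begin{lemma}\label{symmetric}
Let $Y$ be an $A$-module generated by $y_1,\dots,y_s$. Then
\[
\lambda(\Sym^2_AY)\leq\frac{s+1}{2}\,\lambda(Y).
\]
If equality holds, then $\lambda(Y)=s\,\lambda(A/\ann Y)$.
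\end{lemma}

\begin{proof}
Put $\fa_i=(Ay_1+\dots+Ay_{i-1}):_Ay_i$ and $\ell_i=\lambda(A/\fa_i)$. Then $\lambda(Y)=\sum_i\ell_i$. List the generators $y_iy_j$, $i\leq j$, of $\Sym^2_AY$ so that $i+j$ is nondecreasing. The module $(\fa_i+\fa_j)y_iy_j$ lies in the span of the earlier generators. Hence
\[
\lambda(\Sym^2_AY)\leq\sum_{i\leq j}\lambda\bigl(A/(\fa_i+\fa_j)\bigr)\leq\sum_{i\leq j}\frac{\ell_i+\ell_j}{2}=\frac{s+1}{2}\,\lambda(Y).
\]

Suppose that equality holds. Then $\fa_i=\fa_i+\fa_j=\fa_j$ for all $i,j$. In particular, $\ann y_1=\fa_1$ has colength $\lambda(Y)/s$. The order of the generators was arbitrary, so every $\ann y_i$ has this colength. As $\ann y_i\subseteq\fa_i=\fa_1$, we get $\ann y_i=\fa_1$ for all $i$. Thus $\ann Y=\fa_1$.
\end{proof}

\begin{theorem}\label{two generated}
Let $I$ be a fractional ideal with $\mu(I)=2$. Put $J=R:I$ and $s=\mu(J)$. If $I\otimes_RJ$ is torsion-free, then $s\geq 3$ and
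\[
e\geq 3s+6 .
\]
If equality holds, then $s=6$ and $e=24$.
\end{theorem}

\begin{proof}
Since $I=R:J$ is not principal, $s\geq2$. Proposition~\ref{two two} then gives $s\geq 3$. Write $I=Ru_1+Ru_2$ and $J=Rw_1+\dots+Rw_s$. Set
\[
B=I:I=R:IJ,\qquad Z=B:I=R:I^2J .
\]
We have $J\subseteq Z$, since $IJ\subseteq R\subseteq B$. Also $BJ=J$, since $BJI=JI\subseteq R$. Hence $ZJI\subseteq J$, and Lemma~\ref{square} gives $ZJ=J^2$. We therefore have a surjection
\[
\pi\colon\ol Z^{\oplus s}\longrightarrow\ol{J^2},\qquad (z_j)_j\longmapsto\sum_jz_jw_j .
\]
Put $\sigma=\lambda(\soc\ol Z)$. As $I^2$ is generated by three elements, \eqref{socle} shows that
\begin{equation}\label{sigma}
\sigma=\mu(I^2J)\leq 3s .
\end{equation}

We first identify $\ker\pi$. Form the map $\delta$ of \eqref{complex} for $M=\ol I$ and $M'=\ol J$, with the generators $u_i$ and $w_j$. By Lemma~\ref{endomorphisms}, its source is $\ol B^{\,2\times s}$. Reducing \eqref{koszul} modulo $x$, for $L=B$ and for $L=J$, gives exact sequences
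\[
0\to\ol Z\to\ol B^{\oplus2}\to\ol I\to0,\qquad 0\to\ol{J^2}\to\ol J^{\oplus2}\to\ol{IJ}\to0 .
\]
By the first sequence, the matrices $X$ for which the first component of $\delta(X)$ vanishes correspond bijectively to the elements $z=(z_j)_j$ of $\ol Z^{\oplus s}$. The correspondence is $X_{1j}=u_2z_j$ and $X_{2j}=-u_1z_j$. For such a matrix, the second component of $\delta(X)$ is
\[
\bigl(u_2\pi(z),\,-u_1\pi(z)\bigr)\in\ol J^{\oplus2}.
\]
By the second sequence, this is zero exactly when $\pi(z)=0$. Thus $\ker\pi\cong\ker\delta$.

Let $T=\pi\bigl((\soc\ol Z)^{\oplus s}\bigr)$, so that $\m T=0$. The kernel of the restriction of $\pi$ to $(\soc\ol Z)^{\oplus s}$ is $\soc\ker\pi$. By \eqref{socle relations} with $r=2$, it has length at least $3(s^2-1)$. Hence
\begin{equation}\label{T}
\lambda(T)\leq s\sigma-3(s^2-1).
\end{equation}

Next let $Y$ be the image of the natural map $\ol J\to\ol Z/\soc\ol Z$. It is generated by $s$ elements, and $\lambda(Y)\leq e-\sigma$. If $w\in\ol J$ maps into $\soc\ol Z$, then $ww_j\in T$ for every $j$, by the definition of $T$. So the symmetric multiplication map $\ol J\times\ol J\to\ol{J^2}/T$ factors through $Y\times Y$. It induces a surjection
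\begin{equation}\label{onto}
\Sym^2_AY\longrightarrow\ol{J^2}/T .
\end{equation}
Combining \eqref{length}, \eqref{T}, \eqref{onto} and Lemma~\ref{symmetric}, we get
\begin{equation}\label{chain}
e-s\sigma+3(s^2-1)\leq\lambda(\Sym^2_AY)\leq\frac{s+1}{2}\,\lambda(Y)\leq\frac{s+1}{2}\,(e-\sigma).
\end{equation}
The outer inequality rearranges to $(s-1)(e+\sigma)\geq6(s^2-1)$. Thus $e+\sigma\geq 6s+6$, and \eqref{sigma} gives $e\geq3s+6$.

Suppose now that $e=3s+6$. Then $\sigma=3s$, and equality holds throughout \eqref{chain}. In particular, $\lambda(Y)=6$. Put $\n=\ann Y$. By Lemma~\ref{symmetric}, $s\,\lambda(A/\n)=6$, so $s$ is $3$ or $6$.

Assume that $s=3$. Then $e=15$ and $\lambda(A/\n)=2$. By \eqref{onto}, we have $\n\ol{J^2}\subseteq T$, and hence $\m\n\ol{J^2}=0$. Lemma~\ref{square} shows that $\ol{I^2}$ is the Matlis dual of $\ol{J^2}$, so $\m\n\ol{I^2}=0$ as well. Thus $\ol{I^2}/\soc\ol{I^2}$ is generated by three elements over $A/\n$, and has length at most $6$. By \eqref{socle}, the socle of $\ol{I^2}$ has length $\mu(J^2)\leq6$. This gives $15=\lambda(\ol{I^2})\leq12$, a contradiction. Therefore $s=6$.
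\end{proof}

\begin{corollary}\label{fifteen}
Let $I$ be a fractional ideal such that $I\otimes_RI^*$ is torsion-free. If $e\leq15$, then $I$ is principal.
\end{corollary}

\begin{proof}
Suppose that $I$ is not principal, and put $r=\mu(I)$ and $s=\mu(I^*)$. Since $I$ is reflexive, $r,s\geq2$, and we may interchange $I$ and $I^*$. So assume that $r\leq s$. If $r\geq3$, then $e\geq16$ by Theorem~\ref{bound}. If $r=2$, then Theorem~\ref{two generated} gives $s\geq3$, with $e>15$ when $s=3$ and $e\geq18$ when $s\geq4$.
\end{proof}

\begin{corollary}\label{cubic}
Suppose that $\m^4\subseteq xR$. If $I$ is a fractional ideal with $\mu(I)=2$ and $I\otimes_RI^*$ torsion-free, then $\mu(I^*)\geq6$ and $e\geq24$.
\end{corollary}

\begin{proof}
Let $J=R:I$ and $s=\mu(J)$. As $I$ is not principal, $IJ\subseteq\m$. Hence $\m^2I^2J^2\subseteq xR$, and Lemma~\ref{square} gives $\m^2I^2\subseteq x(R:J^2)=xI^2$. So $\m\ol{I^2}\subseteq\soc\ol{I^2}$. By Theorem~\ref{two generated} and \eqref{socle},
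\[
3s+6\leq e\leq\mu(I^2)+\mu(J^2)\leq3+\binom{s+1}{2}.
\]
It follows that $(s-6)(s+1)\geq0$. Thus $s\geq6$ and $e\geq24$.
\end{proof}

\begin{example}
The Gorenstein domain constructed in \cite{CGI} has multiplicity $24$ and an Artinian reduction of socle degree three. It has a two-generated ideal $I$ with $\mu(I^*)=6$ and $I\otimes_RI^*$ torsion-free. So the bounds in Theorem~\ref{two generated} and Corollary~\ref{cubic} are attained. It is observed in \cite{CGI} that $24$ is the least multiplicity allowed by the particular construction used there.
\end{example}

\section{Numerical semigroups and torsion-free products}

We now prove that (2) implies (1) in Theorem~\ref{first main}. Torsion-freeness is checked one degree at a time, by the connectedness method of Leamer \cite{Leamer}. We include the short argument. All intervals in this section are intervals of integers.

Fix $r,s\geq2$ and $e\geq(r+1)(s+1)$. Put $p=r+1$ and $F=2e-1$, and define
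\[
U=\{0,1,\dots,r-1\},\qquad W=\{0,p,\dots,(s-1)p\}.
\]
The sums $a+b$ with $(a,b)\in U\times W$ are distinct. They form the set
\[
P=\{\,n\mid 0\leq n<sp,\ n\not\equiv-1\ (\mathrm{mod}\ p)\,\}.
\]
Note that $e\geq sp+p$. Let
\[
H=\{0\}\cup\bigl([e,\infty)\setminus(F-P)\bigr).
\]
A sum of two nonzero elements of $H$ exceeds $F$, so $H$ is a numerical semigroup. Its least positive element is $e$, since $e-1\notin P$. Its largest gap is $F$, since $0\in P$.

Let $k$ be any field and let $R=k[[t^h\mid h\in H]]$. This is a domain of multiplicity $e$. A canonical module for $R$ is the monomial fractional ideal $\omega$ with exponent set
\[
K=\{z\in\mathbb Z\mid F-z\notin H\}=P\cup\bigl([e,\infty)\setminus\{F\}\bigr);
\]
see, for example, \cite[Section 4]{GTTT}.

\begin{theorem}\label{examples}
With $R$ as above, let $I=\sum_{a\in U}Rt^a$ and $J=\sum_{b\in W}Rt^b$. Then $J\cong I^\vee$, $\mu(I)=r$, $\mu(J)=s$, and $I\otimes_RJ$ is torsion-free.
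\end{theorem}

\begin{proof}
The sets $U$ and $W$ lie in $[0,e)$, so the given generators are minimal.

We first show that $J=\omega:I$. Since $U+W\subseteq K$, we have $J\subseteq\omega:I$. The fractional ideal $\omega:I$ is monomial, so it remains to show that $z+U\subseteq K$ implies $z\in W+H$.

Suppose that $z<e$. Then $z\in P$, say $z=a+b$ with $a\in U$ and $b\in W$. If $a>0$, then $r-a\in U$, so $b+r\in K$. This is impossible, because $b+r<e$ and $b+r\equiv-1\pmod p$. Hence $z\in W$.

Suppose that $z\geq e$, and put $y=F-z<e$. We need $b\in W$ with $z-b\in H$, or equivalently with $y+b\notin K$. If $y\notin P$, take $b=0$. Otherwise $y=a+jp$ with $a\in U$ and $0\leq j<s$. Here $j\geq1$, because $z+y=F\notin K$ forces $y\notin U$. Take $b=(s-j)p$. Then $y+b=a+sp$ lies in $[sp,e)$, and so is not in $K$. This proves that $J=\omega:I$.

Next we show that multiplication $I\otimes_RJ\to IJ$ is injective. The ring $R$ is flat over the graded ring $k[H]$, so it suffices to prove this for the corresponding graded $k[H]$-modules. Fix a degree $z$, and call $(a,b)\in U\times W$ \emph{admissible} if $z-a-b\in H$. The degree $z$ part of the tensor product is spanned over $k$ by the elements
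\[
\xi_{a,b}=t^{z-a-b}(t^a\otimes t^b)=t^a\otimes t^{z-a}=t^{z-b}\otimes t^b,\qquad(a,b)\text{ admissible}.
\]
Each of them maps to $t^z$. It is therefore enough to show that they are all equal. The displayed formula shows that two of them are equal whenever their index pairs share a coordinate.

If $z<e$, then $(a,b)$ is admissible only when $a+b=z$, so there is at most one admissible pair. Assume that $z\geq e$, and put $y=F-z<e$. The pair $(a,b)$ is admissible exactly when $n=y+a+b$ is not in $K$. Since $n<F$, this means that
\begin{equation}\label{admissible}
n<e\qquad\text{and}\qquad\bigl(n<0,\ \text{ or }\ n\geq sp,\ \text{ or }\ n\equiv-1\ (\mathrm{mod}\ p)\bigr).
\end{equation}

First suppose that $p$ divides $y$, and let $(a,b)$ be admissible. Then $y+b$ is a multiple of $p$, and $0\leq a\leq p-2$. By \eqref{admissible}, either $n<0$ or $sp\leq n<e$. The same alternative holds for $y+b$. Hence $(0,b)$ is admissible, and $\xi_{a,b}=\xi_{0,b}=1\otimes t^z$.

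Now suppose that $p$ does not divide $y$. There is then $c\in U$ with $y+c\equiv-1\pmod p$. If $y+c\geq e$, then $y+p>e$. In that case every admissible pair has $b=0$, and we are done. So assume that $y+c<e$. Then $(c,0)$ is admissible, and we claim that $\xi_{a,b}=\xi_{c,0}$ for every admissible pair $(a,b)$.

Put $m=y+c+b$. If $m<e$, then $(c,b)$ is admissible, and $\xi_{a,b}=\xi_{c,b}=\xi_{c,0}$. If $m\geq e$, then $b\neq0$, so $b-p\in W$. Since $m\geq(s+1)p$ and $m\equiv-1\pmod p$, we have $m\geq(s+2)p-1$. Moreover, $m-n=c-a\leq p-2$. It follows that
\[
sp\leq n-p<e\qquad\text{and}\qquad m-p<n<e .
\]
By \eqref{admissible}, both $(a,b-p)$ and $(c,b-p)$ are admissible. Hence
\[
\xi_{a,b}=\xi_{a,b-p}=\xi_{c,b-p}=\xi_{c,0},
\]
as claimed.
\end{proof}

Theorems~\ref{bound} and~\ref{examples} together prove Theorem~\ref{first main}.

\begin{example}
Let $r=s=2$. Then $I=(1,t)$ and $I^\vee\cong(1,t^3)$, and Theorem~\ref{examples} gives a counterexample to Conjecture~\ref{conj} for every $e\geq9$. For $e=9$ the ring is $k[[t^9,t^{10},t^{11},t^{12},t^{15}]]$, which recovers the example of \cite[Section 7]{GTTT}. For $e=10$ it is $k[[t^{10},t^{11},t^{12},t^{13},t^{14},t^{17}]]$.
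\end{example}

\begin{example}
Let $r=2$, $s=3$ and $e=12$. Then $R=k[[t^{12},t^{13},t^{14},t^{15},t^{18},t^{21}]]$, $I=(1,t)$ and $I^\vee\cong(1,t^3,t^6)$. Equality holds in $e\geq(r+1)(s+1)$. By Theorem~\ref{two generated}, a Gorenstein ring with the same values of $r$ and $s$ would need multiplicity at least $16$.
\end{example}

\end{document}
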